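\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The optimal memory condition for the\\ infinite-times renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infinite-times renewal equation describes a neuron whose firing rate depends on all its past discharges. Let $\eps_N$ measure the part of the rate which looks beyond the last $N$ discharges. The $N$-times equation is known to approximate the infinite one, uniformly in time, when $\eps_N$ decays at a sufficiently fast exponential rate.

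We show that the necessary and sufficient condition on the sequence $(\eps_N)$ is $\sqrt N\eps_N\to0$. Under this condition we obtain the error with its best constant, and a cutoff for the $N$-times equation. At the critical decay $\eps_N=O(N^{-1/2})$, we build rates, bounded from above and from below, for which this linear equation has time-periodic solutions, or a continuum of steady states.
\end{abstract}

\section{Introduction}

Let $s_1\le s_2\le\dots$ be the times elapsed since the past discharges of a neuron. When the firing rate $p_N$ depends on the first $N$ of them, their density solves the $N$-times renewal equation
\begin{equation}\label{eq:N}
\left\{\begin{aligned}
&\partial_tn_N+\sum_{i=1}^N\partial_{s_i}n_N+p_Nn_N=0,\\
&n_N(t,0,s_2,\dots,s_N)=\int_0^\infty(p_Nn_N)(t,s_2,\dots,s_N,u)\,du.
\end{aligned}\right.
\end{equation}
The case $N=2$ is studied in \cite{TPS}. Dou, Perthame, Qi, Salort and Zhou \cite{DPQSZ} consider rates $p_N=\sum_{i\le N}\varphi_i(s_1,\dots,s_i)$ with values in $[a_-,a_+]$, and prove well-posedness for $N=\infty$. Set $\eps_N=\sum_{i>N}\|\varphi_i\|_\infty$. Their main result in the strong topology, \cite[Theorem 5.1]{DPQSZ}, assumes
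\begin{equation}\label{eq:old}
\eps_N=o\big(N^{-1}(a_-/a_+)^N\big).
\end{equation}
It gives three properties, in which stars denote steady states and superscripts denote marginals:
\begin{itemize}
\item[(A)] $\sup_{t\ge0}\|n_N(t)-n_\infty^{(N)}(t)\|_{L^1}\to0$ as $N\to\infty$, whenever the distance at $t=0$ tends to zero;
\item[(B)] $\|n_N^*-n_\infty^{*,(N)}\|_{L^1}\to0$ as $N\to\infty$;
\item[(C)] $n_\infty^*$ is unique, and $n_\infty^{(K)}(t)\to n_\infty^{*,(K)}$ strongly as $t\to\infty$, for all $K$ and all initial data.
\end{itemize}
They leave open the long time behaviour for general rates.

\textbf{Relation to chains with complete connections.}
The discrete-time counterpart is the theory of $g$-measures, where the variations of $\log g$ play the role of $\eps_N/a_-$. On a finite alphabet, the stationary law is unique when the variations are square summable \cite{JO}. Uniqueness and convergence hold when they are $o(N^{-1/2})$ \cite{JOP}, and uniqueness holds when they are at most $cN^{-1/2}$ with $c<2$ \cite{BCJO}. Mixing rates are given in \cite{GT}, and Markov approximations in the $\bar d$-distance in \cite{GLT,JOP}. Uniqueness can fail \cite{BK}, even for variations in $\ell^{2+\epsilon}$ \cite{BHS}, and a non-mixing example is derived from the latter in \cite{BCJO}. That paper also asks whether uniqueness can fail at the order $N^{-1/2}$.

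These works suggest the exponent $1/2$, and we borrow from \cite{JOP,BCJO} the coupling over geometrically growing blocks. They do not cover \eqref{eq:N}, where the intervals are continuous variables and solutions are compared at equal physical times. Moreover, the number of variables in (A) and (B) grows with $N$.

\textbf{Content of the paper.}
Theorem \ref{th:main} replaces \eqref{eq:old} by $\sqrt N\eps_N\to0$. For any other sequence $(\eps_N)$, there is a rate for which (A) and (B) fail. Apart from the initial error, the distances in (A) and (B) are at most
\[
(1+o(1))\,\eps_N\sqrt{\frac{2N}{\pi\,\underline p\,\overline p}},\qquad
\underline p:=\inf p_\infty,\quad \overline p:=\int p_\infty\,dn^*_\infty,
\]
and this bound is attained. The $N$-times equation forgets its initial data abruptly, at the time $N/\overline p$. In this regime, the exponential factor of \eqref{eq:old} is thus absent from the relaxation time.

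Property (C) extends a little further, to $\limsup\sqrt N\eps_N<2\sqrt2\,a_-$. Theorem \ref{th:per} shows that it breaks down at the same order. With $\eps_N\le C_*a_-/\sqrt N$, the infinite-times equation can have periodic solutions of any prescribed period, although every $N$-times equation relaxes exponentially fast. In particular, the general assumptions of \cite{DPQSZ} imply neither convergence nor uniqueness of the steady state.

\textbf{Outline of the paper.}
Section \ref{sec:not} fixes the notations. Section \ref{sec:est} contains the estimates which are uniform in $N$. They give the optimal theorem in Section \ref{sec:main}. The periodic solutions are built in Section \ref{sec:per}.

\section{Notations}\label{sec:not}

\paragraph{General notations.}
For $N\le\infty$, let $\Cc_N$ be the set of nonnegative nondecreasing sequences of length $N$. The shift is $\tau s=(0,s_1,s_2,\dots)$, and $s+y$ is obtained by adding $y$ to each coordinate. We write $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm for densities, and $\|\mu\|_K=\|\mu^{(K)}\|$.

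\paragraph{Assumptions and weak solutions.}
The $\varphi_i$ are Borel functions on $\Cc_i$, and $\|\cdot\|_\infty$ is the supremum norm. We always assume
\begin{equation}\label{as}
\varphi_i\ge0,\qquad \varphi_1\ge a_->0,\qquad \sum_{i\ge1}\|\varphi_i\|_\infty\le a_+ .
\end{equation}
Thus $0\le p_\infty-p_N\le\eps_N$, and $|p_N(x)-p_N(y)|\le\eps_k$ when $x$ and $y$ share their first $k$ coordinates. A solution for $N=\infty$ is a weakly continuous curve of probability measures such that, for all $K$, $T$ and $\psi\in C^1_b([0,T]\times\Cc_K)$,
\begin{equation}\label{eq:weak}
\Big[\int\psi\,dn_\infty(t)\Big]_0^T=\int_0^T\!\!\int(\partial_t\psi+\mathcal L\psi)\,dn_\infty(t)\,dt,\qquad
\mathcal L\psi=\sum_i\partial_{s_i}\psi+p_\infty(\psi\circ\tau-\psi).
\end{equation}
Each initial probability measure gives exactly one solution \cite[Theorem 6.5]{DPQSZ}, as for finite $N$.

\paragraph{The underlying process.}
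For $N\le\infty$, let $S_t\in\Cc_\infty$ be the process whose coordinates grow at unit speed and which jumps from $s$ to $\tau s$ at the rate $p_N(s)$. We denote by $\PP^N_x$ its law when $S_0=x$, by $P^N_t$ its semigroup, and by $\Nn_t$ the number of jumps in $(0,t]$. By Dynkin's formula, $n_N(t)$ is the law of its first $N$ coordinates.

The law $\PP^N_{x,t}$ of the jump times $t_1<\dots<t_m$ in $(0,t]$ has the density
\begin{equation}\label{eq:dens}
\lambda_{t_1}\cdots\lambda_{t_m}\exp\Big(-\int_0^t\lambda_u\,du\Big),\qquad \lambda_u=p_N(S_{u-}).
\end{equation}
More generally, \eqref{eq:dens} defines a probability for any bounded predictable intensity $\lambda\geq 0$, and $\Nn_t-\int_0^t\lambda_u\,du$ is then a martingale \cite{Bre}. We set
\[
D_N(K,t)=\frac12\sup_{x,y}\|\delta_xP^N_t-\delta_yP^N_t\|_K,\qquad D(K,t)=\sup_{N\le\infty}D_N(K,t).
\]
We also let $\Omega(k,t)$ be the infimum of the mass of $\PP^N_{x,t}\wedge\PP^N_{y,t}$, over $N\le\infty$ and over all $x,y$ sharing their first $k$ coordinates. These quantities are nonincreasing in $t$, and $D_N$, $D$ are nondecreasing in $K$.

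\section{Uniform estimates for the $N$-times equation}\label{sec:est}

\subsection{Local-in-time estimates}

The local error bound of \cite{DPQSZ} is $2\eps_Nt$. We first replace $t$ by $\sqrt t$, with the right constant.

\begin{lemma}[Local error]\label{lem:loc}
Let $N<\infty$ and $a=\inf p_N$. For all $x$ and $t$,
\[
\|\PP^N_{x,t}-\PP^\infty_{x,t}\|\le\Delta_N(t):=\frac{\eps_N}a\Big(\sqrt{\tfrac2\pi(1+at)}+\tfrac1{12}\log(1+at)\Big).
\]
\end{lemma}

\begin{proof}
We may suppose $\eps_N>0$. Let $\lambda^\sigma$, $0\le\sigma\le1$, interpolate linearly between the two intensities. Differentiating \eqref{eq:dens} in $\sigma$ bounds the distance by $\frac{\eps_N}a\int_0^1\E^\sigma|M_t|\,d\sigma$, where
\[
M_t=\int_0^th_u\,(d\Nn_u-\lambda_u^\sigma du),\qquad h=\frac{a(\lambda^1-\lambda^0)}{\eps_N\lambda^\sigma},\qquad 0\le h\le1,\quad h^2\lambda^\sigma\le a .
\]
Let $G(v,y)=\E|y+\sqrt vZ|$ with $Z$ standard Gaussian. Then $\partial_vG=\frac12\partial_y^2G$ is the Gaussian density of variance $v$. Hence $\partial_y^2G\ge0$ and $|\partial_y^3G|\le1/(2v)$. With $v=1+a(t-u)$, Taylor's formula bounds the drift of $u\mapsto G(v,M_u)$ by
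\[
\tfrac12(h^2\lambda^\sigma-a)\,\partial_y^2G+\frac{h^3\lambda^\sigma}{12v}\le\frac a{12v}.
\]
Therefore $\E^\sigma|M_t|\le\E^\sigma G(1,M_t)\le G(1+at,0)+\frac1{12}\log(1+at)$.
\end{proof}

\begin{lemma}[Overlap]\label{lem:over}
Let $k\ge2$, $c_k=\sup_{i\ge k}\sqrt i\,\eps_i/a_-$ and $V=\frac{c_k^2}4\log\big(1+\frac{a_+t}{k-1}\big)$. Then
\[
\Omega(k,t)\ge\exp\big(-\sqrt V-\tfrac12e^{\eps_k/a_-}V\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda,\lambda'$ be the intensities associated with $x,y$, evaluated on the same jump times, and let $h=\frac12\log(\lambda/\lambda')$. Each jump adds a common coordinate, so $|h_u|\le\eps_{k+\Nn_{u-}}/(2a_-)$. As in Chernoff's bound for testing, we use the law $\mathbb Q$ with intensity $\bar\lambda=\sqrt{\lambda\lambda'}$. With $M=\int_0^th\,(d\Nn-\bar\lambda\,du)$, the logarithms of the two densities with respect to $\mathbb Q$ are
\[
\pm M-\int_0^t(e^{\pm h}-1\mp h)\bar\lambda\,du\ \ge\ -|M|-\tfrac12e^{\eps_k/a_-}\int_0^th^2\bar\lambda\,du .
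\]
Since $\E_{\mathbb Q}\Nn_t\le a_+t$ and the logarithm is concave,
\[
\E_{\mathbb Q}M^2=\E_{\mathbb Q}\int_0^th^2\bar\lambda\,du=\E_{\mathbb Q}\int_0^th^2\,d\Nn\le\frac{c_k^2}4\,\E_{\mathbb Q}\sum_{0\le i<\Nn_t}\frac1{k+i}\le V .
\]
Jensen's inequality, applied to the minimum of the two densities, gives the result.
\end{proof}

\subsection{A Doeblin estimate in linear time}

\begin{proposition}\label{prop:doeb}
Assume $c:=\limsup\sqrt k\,\eps_k/a_-<2\sqrt2$. There is $B>0$ such that $\limsup_kD(k,Bk)<1$. If $c=0$, we can choose $B$ so that $D(k,Bk)\to0$.
\end{proposition}

\begin{proof}
{\em First step. Repeated attempts.} For integers $k,K,m\ge1$ and $s,t>0$, we claim that
\begin{equation}\label{eq:coup}
1-D_N(K,ms+t)\ge\big(1-D(k,s)^m\big)\Big(\Omega(k,ms+t)-\sup_x\PP^N_x(\Nn_t<K)\Big).
\end{equation}
Take two copies of the process. On successive intervals of length $s$, couple them so that their first $k$ coordinates agree at the end of the interval with maximal probability. One of the first $m$ attempts succeeds with probability at least $1-D(k,s)^m$. After the first success, couple maximally all the jump times up to $ms+t$. The remaining time lies in $[t,ms+t]$. If the jump times coincide and there are at least $K$ of them, the first $K$ coordinates agree at the end. This proves \eqref{eq:coup}.

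{\em Second step. Iteration.} Considering \eqref{eq:dens} with exactly $k$ jumps, we get
\[
1-D(k,s)\ge(a_-s)^ke^{-a_+s}/k!>0.
\]
Let $b=4/a_-$, let $L\ge4$ be even, and set $\alpha_j=1-D(L^j,bL^j)>0$. We use \eqref{eq:coup} with $k=L^j$, $K=Lk$, $m=L/2$, $s=bk$ and $t=bK/2$. Then $\Nn_t$ dominates a Poisson variable of mean $2K$, so the last probability in \eqref{eq:coup} tends to zero uniformly in $N$. By Lemma \ref{lem:over}, for all large $j$,
\begin{equation}\label{eq:rec}
\alpha_{j+1}\ge\beta\big(1-(1-\alpha_j)^{L/2}\big),
\end{equation}
where $\beta$ is any number smaller than $\beta_L=e^{-\sqrt{V_L}-V_L/2}$, with $V_L=\frac{c^2}4\log(1+a_+bL)$.

As $\beta_L=L^{-c^2/8+o(1)}$, we can choose $L$ and $\beta$ with $\beta L/2>1$. The increasing concave map in \eqref{eq:rec} then has a positive fixed point which attracts $(0,1]$, and $\liminf\alpha_j$ is at least this point. If $c=0$, we take $L=4$. The fixed point is $2-1/\beta$, and $\beta\to1$ gives $\alpha_j\to1$.

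Finally, let $B=Lb$. If $k\le L^j<Lk$, then $D(k,Bk)\le1-\alpha_j$.
\end{proof}

\section{Uniform-in-time limit under the optimal condition}\label{sec:main}

\subsection{Idea and main result}

We keep the scheme of \cite[Section 5.2]{DPQSZ}, in which the local error accumulates during one relaxation time only. This time turns out to be $N/\overline p$, the time needed for $N$ discharges.

\begin{theorem}[Optimal condition, error and cutoff]\label{th:main}
Assume \eqref{as}.

(i) If $\sqrt N\eps_N\to0$, then (A), (B) and (C) hold. More precisely, with $o(1)$ independent of the initial data,
\begin{align}
\sup_{t\ge0}\|n_N(t)-n_\infty^{(N)}(t)\|&\le\|n_N(0)-n_\infty^{(N)}(0)\|+(1+o(1))\,\eps_N\sqrt{\frac{2N}{\pi\underline p\,\overline p}},\label{eq:A}\\
\|n_N^*-n_\infty^{*,(N)}\|&\le(1+o(1))\,\eps_N\sqrt{\frac{2N}{\pi\underline p\,\overline p}}.\label{eq:B}
\end{align}

(ii) Under the same condition, $D_N(N,\theta N/\overline p)$ tends to $1$ if $0<\theta<1$, and to $0$ if $\theta>1$.

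(iii) Every sequence which decreases to zero is the sequence $(\eps_N)$ of a rate with the following property. If $\sqrt N\eps_N\not\to0$, both (A) and (B) fail. If $\sqrt N\eps_N\to0$, then \eqref{eq:B} is an asymptotic equality, and so is \eqref{eq:A} for suitable data with zero initial error.
\end{theorem}

\subsection{Long term behaviour}

\begin{proposition}\label{prop:C}
If $\limsup\sqrt N\eps_N<2\sqrt2\,a_-$, then (C) holds. Moreover, for each $K$,
\begin{equation}\label{eq:joint}
\sup_x\|\delta_xP^N_t-n_\infty^*\|_K\to0\qquad\text{as }\min(N,t)\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Coupling maximally the first $k\ge K$ coordinates at time $Bk$, we find
\[
D(K,Bk+t)\le D(k,Bk)\,D(K,t)+1-\Omega(k,t).
\]
For fixed $t$, Lemma \ref{lem:over} gives $\Omega(k,t)\to1$. Letting $k\to\infty$ and then $t\to\infty$, Proposition \ref{prop:doeb} yields $\lim_tD(K,t)=0$.

For probability measures $\mu,\mu'$ we have $\|\mu P^\infty_{t+s}-\mu'P^\infty_t\|_K\le2D(K,t)$. So all marginals converge, to limits which are consistent and independent of $\mu$. Let $n_\infty^*$ be their Kolmogorov extension. If $f$ is a bounded function of finitely many variables, then $P^\infty_tf$ is a uniform limit of such functions, because $\Omega(k,t)\to1$. We may thus let $s\to\infty$ in $\mu P^\infty_s(P^\infty_tf)=\mu P^\infty_{s+t}f$. Hence $n_\infty^*$ is a steady state, and (C) follows.

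For $t\ge t_0$, the left hand side of \eqref{eq:joint} is at most $\Delta_N(t_0)+2D(K,t_0)$. This proves \eqref{eq:joint}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
In the first three steps we assume $\sqrt N\eps_N\to0$. Property (C) is given by Proposition \ref{prop:C}.

{\em First step. The number of discharges.} Let $\rho_N(t)=\sup_x|P^N_tp_N(x)-\overline p|$. For $K\le N$,
\[
\rho_N(t)\le2\eps_K+a_+\sup_x\|\delta_xP^N_t-n_\infty^*\|_K,
\]
so $\rho_N(t)\to0$ as $\min(N,t)\to\infty$. By the Markov property,
\[
\E^N_x\Big(\frac1t\int_0^t\big(p_N(S_u)-\overline p\big)du\Big)^2\le\frac{2a_+}t\int_0^t\rho_N(u)\,du .
\]
The martingale $\Nn_t-\int_0^tp_N(S_u)du$ has variance at most $a_+t$. Hence $\Nn_t/t\to\overline p$ in probability as $\min(N,t)\to\infty$, uniformly in $x$.

{\em Second step. Cutoff.} Let $t_N=\theta N/\overline p$. If $\theta>1$, fix $\eta>0$ with $B\eta<(\theta-1)/\overline p$. Use \eqref{eq:coup} with $K=N$, $k=\lfloor\eta N\rfloor$, $m=1$, $s=Bk$ and $t=t_N-s$. Its right hand side tends to $1$, by Proposition \ref{prop:doeb}, Lemma \ref{lem:over} and the first step. Thus $D_N(N,t_N)\to0$.

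If $\theta<1$, consider at time $t_N$ the event $\{s_N=t_N\}$. Starting from $x=(0,0,\dots)$, its probability is $\PP^N_x(\Nn_{t_N}<N)\to1$. Starting from $(1,1,\dots)$, it is zero. This proves (ii).

{\em Third step. The error.} Let $e(t)=\|n_N(t)-n_\infty^{(N)}(t)\|$. During a time $s$, the $N$-times semigroup contracts differences of probability measures by the factor $D_N(N,s)$. With Lemma \ref{lem:loc}, this gives
\[
e(t+s)\le D_N(N,s)\,e(t)+\Delta_N(s).
\]
Take $\theta>1$. We use this inequality once with $s<t_N$, and then repeatedly with $s=t_N$, to obtain
\[
\sup_te(t)\le e(0)+\frac{\Delta_N(t_N)}{1-D_N(N,t_N)} .
\]
For the steady states $e$ is constant, and the same bound holds without $e(0)$. As $\inf p_N\to\underline p$, the fraction equals $(1+o(1))\,\eps_N\sqrt{2\theta N/(\pi\underline p\,\overline p)}$. Letting $\theta\downarrow1$ proves (i).

{\em Fourth step. Optimality.} Given the sequence, take the constants $\varphi_1=a_-$ and $\varphi_i=\eps_{i-1}-\eps_i$ for $i\ge2$. Then $p_\infty=\underline p=\overline p=:p$ and $p_N=p-\eps_N$. The steady states are
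\[
n_N^*=p_N^Ne^{-p_Ns_N},\qquad n_\infty^{*,(N)}=p^Ne^{-ps_N}.
\]
We may assume $\rho=p/p_N>1$. The two densities cross at a single value of $s_N$. With $\Gamma_N$ a Gamma variable of parameters $(N,1)$, we deduce
\[
\|n_N^*-n_\infty^{*,(N)}\|=2\,\PP\Big(N\frac{\log\rho}{\rho-1}\le\Gamma_N\le N\frac{\rho\log\rho}{\rho-1}\Big).
\]
This interval contains $N$ and has length $N\log\rho\sim N\eps_N/p$. By Stirling's formula, the density of $(\Gamma_N-N)/\sqrt N$ converges locally uniformly to the standard Gaussian density. So the distance is equivalent to $\sqrt{2N/\pi}\,\eps_N/p$ if $\sqrt N\eps_N\to0$, and it does not tend to zero otherwise.

For (A), take $n_\infty(0)=n_\infty^*$ and $n_N(0)=n_\infty^{*,(N)}$, and recall that $n_N(t)\to n_N^*$ as $t\to\infty$ \cite[Theorem 3.3]{DPQSZ}.
\end{proof}

\section{Periodic solutions at the critical decay}\label{sec:per}

\subsection{Idea and main result}

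We write $\T=\R/\Z$.

\begin{theorem}[Periodic solutions and multiple steady states]\label{th:per}
There is a universal constant $C_*$ with the following property. Let $0<a_-<a_+$ and $\omega\in\R$. There exist a rate satisfying \eqref{as} and
\[
\eps_N\le C_*a_-/\sqrt N\qquad\text{for all }N\geq1,
\]
a steady state $n^*$ with marginals in $L^1$, and a Borel map $\Theta:\Cc_\infty\to\T$, uniformly distributed under $n^*$, such that
\begin{equation}\label{eq:per}
n_\infty(t)=\big(1+\cos2\pi(\Theta-\phi-\omega t)\big)\,n^*
\end{equation}
is a solution for every $\phi\in\T$.
\end{theorem}

For $\omega\ne0$, these solutions have minimal period $1/|\omega|$. Since $n_N(t)$ converges, the uniform-in-time limit then fails even for a fixed marginal. For $\omega=0$, they form a continuum of steady states.

As in \cite{BK,BHS}, the rate is built on a hierarchy of scales. Here, level $j$ computes a phase $Y_j\in\T$ from about $2^j$ past intervals. This phase is occasionally copied to level $j+1$. In between, a bias of order $2^{-j/2}$ steers it towards $Y_{j+1}$. The fluctuations of level $j$ and the errors it can correct are both of order $1/j$. As for the step sizes of Robbins and Monro, $\sum1/j=\infty$ allows every error to be corrected, while $\sum1/j^2<\infty$ allows the phases to converge. Their limit is a conserved quantity.

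\subsection{The sequence of intervals}

Set $\kappa=250$, and let $\eta>0$ be a small numerical constant, fixed in Lemma \ref{lem:tight}. Fix integers $L,d,M$, and take any integer $m_0$, such that
\[
e^{\eta L}\ge1000,\qquad \kappa2^{-d}\le\eta,\qquad 2\kappa(d+1)\le\eta M,\qquad m_0\ge\kappa^2/\eta .
\]
We define
\[
m_j=2^jm_0,\quad\theta_j=\eta j\quad(j\ge0),\qquad\quad \gamma_j=\frac1{j\sqrt{m_j}},\quad r_j=\frac\kappa{\eta\sqrt{m_j}}\quad(j\ge1),
\]
so that $\theta_j\gamma_jr_j=\kappa/m_j$. Fix $a$ with $a_-<a<\min(a_+,2a_-)$. We take $m_0$ so large that $r:=\sum_jr_j$ satisfies $a_-\le a(1-8r)$ and $a(1+8r)\le a_+$.

Let $\nu(dx)=ae^{-ax}dx$ on $[0,\infty)$. By the isomorphism theorem for atomless standard probability spaces \cite[Theorem 17.41]{Kec}, we identify $x$ with a family of marks $(\zeta,\ell,\xi_1,\xi_2,\dots)$ which are independent under $\nu$. The mark $\zeta$ is uniform on $\T$ and the $\xi_j$ are fair signs. The mark $\ell$ equals $j\ge0$ with probability $1/m_j$, and $\infty$ otherwise.

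Consider any sequence of intervals $(X_k)_{k\in\Z}$, with marks $\zeta(k),\ell(k),\xi_j(k)$. Let $T_0=0$ and $T_k-T_{k-1}=X_k$. We define phases $Y_j(k)\in\T$ and ages $A_j(k)$, starting from
\[
Y_0(k)=\zeta(k)+\omega T_k,\qquad A_0(k)=0.
\]
If $k'$ is the last index $\le k$ with $\ell(k')=j$, we set
\begin{equation}\label{eq:Y}
Y_{j+1}(k)=Y_j(k')-R_j(k')+\sum_{k'<h\le k}\ \sum_{j<i\le j+d}\gamma_i\xi_i(h),\qquad A_{j+1}(k)=k-k'+A_j(k').
\end{equation}
If one of the required indices does not exist, the age is infinite and the phase is not used. Let $q_j\in(-\frac12,\frac12]$ represent $Y_j-R_j-Y_{j+1}$, and let
\[
u_j=-r_j\,\mathrm{sgn}(q_j)\one_{A_{j+1}\le Lm_j}\quad(j\ge1),\qquad v_j=m_j\sum_{j<i\le j+d}\gamma_iu_i\quad(j\ge0),
\]
\[
R_j=0\quad(j\le d),\qquad R_j(k)=\frac1{Mm_j}\sum_{h=1}^{Mm_j}v_{j-d-1}(k-h)\quad(j>d).
\]
Since $R_j$ only involves the $u_i$ with $i<j$, this is a definition by induction on $j$. The offsets $R_j$ will cancel a first order term in Lemma \ref{lem:conv}.

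Adding a constant to all the $Y_0(k)$ adds it to all the phases, and leaves $q_j,u_j,R_j$ unchanged. In particular, these three are fixed functions of $(X_k,X_{k-1},\dots)$. Also, $k-A_j(k)$ is nondecreasing in $k$, whence $A_j\le A_{j+1}$.

The event $A_{j+1}(k)\le Lm_j$ depends only on the marks with indices in $[k-Lm_j,k]$. On this event, $q_j(k)$ depends only on the intervals and on the values of $R_0,\dots,R_j$ at those indices. Each level thus extends the range of dependence by at most $(L+M)m_j$, and
\begin{equation}\label{eq:range}
u_j(k)\text{ depends only on the last }2(L+M)m_j\text{ intervals.}
\end{equation}

We now choose a stationary law for $(X_k)$ under which the conditional law of $X_{k+1}$ given the past is
\begin{equation}\label{eq:g}
\Big(1+\sum_{j\ge1}u_j(k)\,\xi_j(x)\Big)\nu(dx).
\end{equation}
To obtain it, run \eqref{eq:g} from an i.i.d.\ past with law $\nu$, and take Ces\`aro averages of the laws of the past. Their $K$-marginals have densities at most $2^K$ with respect to $\nu^{\otimes K}$. Along a subsequence, these densities converge weak-$*$ in $L^\infty$ for all $K$. By \eqref{eq:range}, the transition operator sends a bounded function of finitely many intervals to a uniform limit of such functions. So the limit is invariant, and it extends to $k\in\Z$. When $\omega=0$, this law is also invariant under a common rotation of the $\zeta(k)$, since the initial law and \eqref{eq:g} are.

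We write $\E_k$ for the expectation given $(X_h)_{h\le k}$. By \eqref{eq:g}, $\E_k\xi_j(k+1)=u_j(k)$. The mark $\ell(k+1)$ keeps its law, and is independent of the past and the new signs. In particular, all the ages are almost surely finite.

By \eqref{eq:Y}, the step from $k$ to $k+1$ consists of two stages.
\begin{itemize}
\item {\em Motion.} The ages $A_j$, $j\ge1$, increase by one. For $j\ge1$, $q_j$ increases, modulo $1$, by
\[
z_j=\gamma_j\xi_j(k+1)-\gamma_{j+d}\xi_{j+d}(k+1)-R_j(k+1)+R_j(k).
\]
The change of $q_0$ will not matter. A tilde denotes the values after this stage.
\item {\em Copy.} If $\ell(k+1)=i<\infty$, then $(\tilde q_i,\tilde q_{i+1})$ is replaced by $(0,\tilde q_i+\tilde q_{i+1})$ modulo $1$, and $\tilde A_{i+1}$ is replaced by $\tilde A_i$.
\end{itemize}
We have $|v_j|\le\kappa/\theta_{j+1}$, so $\theta_j|R_j(k+1)-R_j(k)|\le2\kappa(d+1)/(Mm_j)\le\eta/m_j$. Hence, for $j\geq1$,
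\begin{equation}\label{eq:z}
\theta_j|z_j|\le\frac{3\eta}{\sqrt{m_j}},\qquad \theta_j\,|\E_kz_j-\gamma_ju_j|\le\frac{2\eta}{m_j}.
\end{equation}

\subsection{Uniform tightness estimate}

\begin{lemma}\label{lem:tight}
If $\eta$ is small enough, then $\E e^{\eta J|q_J|}\le20e^\eta$ for all $J\ge1$.
\end{lemma}

\begin{proof}
In this proof, $C$ denotes numerical constants, independent of all the parameters. Let $f(y)=\sqrt{\eta^2+y^2}-\eta$. Then $|y|-\eta\le f(y)\le|y|$, $|f'|\le1$ and $f''\le1/\eta$. Also $|f'(y)|\ge\frac12$ for $|y|\ge\eta$. For $0\le j\le J$, we define
\[
U_j=\exp\sum_{i=j}^Jf(\theta_iq_i),\qquad G_j=e^{\eta A_{j+1}/m_j},\qquad H_j=\sum_{i=0}^j2^{i-j}e^{\eta A_{i+1}/m_j}\in[G_j,2G_j],
\]
and $W_j=H_jG_{j+1}\cdots G_JU_j$, with $W_{J+1}=1$. As $\theta_0=0$, none of these depends on $q_0$. We call level $j$ {\em displaced} if $\theta_j|q_j|\ge\eta$. Let $\chi_j$ be the indicator that it is displaced and $A_{j+1}\le Lm_j$.

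{\em First step. Motion.} Reduction modulo $1$ does not increase $|q_i+z_i|$. So $\tilde U_j\le U_je^Q$, where
\[
Q=\sum_{i=\max(j,1)}^J\Big(f'(\theta_iq_i)\theta_iz_i+\frac{(\theta_iz_i)^2}{2\eta}\Big).
\]
By \eqref{eq:z} and the sign of $u_i$, we have $|Q|\le C\eta/\sqrt{m_j}$ and $\E_kQ\le(C\eta-\kappa\chi_j/2)/m_j$. The age factors in $W_j$ grow by at most $e^{2\eta/m_j}$. Using $e^Q\le1+Q+Q^2$, we get
\begin{equation}\label{eq:motion}
\E_k\tilde W_j\le W_j\exp\frac{C\eta-\kappa\chi_j/2}{m_j}.
\end{equation}

{\em Second step. Copy.} No age increases at this stage. Since $2^{i-j}/m_i=1/m_j$, the average over $\ell$ of the change of $H_j$ telescopes, and equals $-(\tilde G_j-1)/m_j$. Note that $(\tilde G_j-1)/\tilde H_j\ge(1-1/G_j)/2$. Next, $|\tilde q_i|\le\frac12$ and $\theta_{i+1}=\theta_i+\eta$ give
\[
f\big(\theta_{i+1}(\tilde q_i+\tilde q_{i+1})\big)\le f(\theta_i\tilde q_i)+f(\theta_{i+1}\tilde q_{i+1})+3\eta .
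\]
Thus $\tilde U_j$ is multiplied by at most $e^{3\eta}$ if $j\le\ell<\infty$, by at most $e^{3\eta+f(\theta_{j-1}\tilde q_{j-1})}$ if $\ell=j-1$, and is unchanged otherwise. The average of $W_j(k+1)$ over $\ell$ is therefore at most
\[
\tilde W_j\Big(1+\frac{C\eta-\frac12(1-1/G_j)}{m_j}\Big)+\frac{e^{3\eta}}{m_{j-1}}\tilde W_j\big(e^{f(\theta_{j-1}\tilde q_{j-1})}-1\big),
\]
where the last term is absent for $j=0$.

If level $j-1$ is not displaced at step $k$, then $f(\theta_{j-1}\tilde q_{j-1})\le4\eta$, and the last term is absorbed in $C\eta$. Otherwise we use $\tilde W_je^{f(\theta_{j-1}\tilde q_{j-1})}\le2\tilde W_{j-1}/G_{j-1}$. By \eqref{eq:motion}, for small $\eta$, the conditional expectation of the last term is then at most $3W_{j-1}/(m_{j-1}G_{j-1})$.

{\em Third step. A Lyapunov function.} Let $\Phi=\sum_{j=0}^J40^{j-J}W_j$. We combine the two steps, and absorb the second order terms using $m_0\ge\kappa^2/\eta$. This gives
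\[
\E_k\Phi(k+1)-\Phi(k)\le\sum_{j=0}^J\frac{40^{j-J}}{m_j}\Lambda_jW_j,\qquad
\Lambda_j=C\eta-\frac\kappa2\chi_j-\frac12\Big(1-\frac1{G_j}\Big)+\frac{120}{G_j}\one_{j\text{ displaced}} .
\]
We fix $\eta$ small enough for the previous steps, with $C\eta\le\frac18$ and $4e^\eta\le5$.

If level $j$ is displaced, then $\chi_j=1$ or $G_j\ge1000$, and in both cases $\Lambda_j\le-\frac18$. The same bound holds if it is not displaced and $G_j\ge2$. In the remaining case, $\Lambda_j\le\frac18$ and $W_j\le5W_{j+1}$. So we always have $\Lambda_jW_j\le-\frac18W_j+\frac54W_{j+1}$. The weights $40^{j-J}/m_j$ grow by the factor $20$ from one level to the next, hence
\[
\E_k\Phi(k+1)-\Phi(k)\le\Xi:=\frac1{m_J}\Big(\frac54-\frac{W_J}{16}\Big).
\]
By stationarity and Jensen's inequality, $\E[(\Phi+\Xi)\wedge t-\Phi\wedge t]\ge0$ for all $t>0$. The integrand is at most $5/(4m_J)$ and tends to $\Xi$ as $t\to\infty$. Fatou's lemma gives $\E\,\Xi\ge0$, that is $\E W_J\le20$. Finally, $W_J\ge e^{\eta J|q_J|-\eta}$.
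\end{proof}

\subsection{Convergence of the phases}

From now on, constants may depend on the parameters but not on the levels. We know that $\E q_j^2\le C/j^2$ and $|v_j|+|R_j|\le C/j$. As $\sum1/j$ diverges, we still need a cancellation between the levels.

\begin{lemma}\label{lem:conv}
As $j\to\infty$, $Y_j(k)$ converges in probability to a limit $Y_\infty$ which does not depend on $k$.
\end{lemma}

\begin{proof}
{\em First step. Increments.} For $j\ge1$, the increment of $Y_{j+1}$ from $k$ to $k+1$ is, modulo $1$,
\[
y_j=\sum_{j<i\le j+d}\gamma_i\xi_i(k+1)+(q_j+z_j)\one_{\ell(k+1)=j}.
\]
By \eqref{eq:z} and Lemma \ref{lem:tight},
\begin{equation}\label{eq:y}
\E_ky_j=\frac{v_j+q_j}{m_j}+O\Big(\frac1{j^2m_j}\Big),\qquad \E y_j^2\le\frac C{j^2m_j}.
\end{equation}
Splitting a sum of increments into a martingale and a drift, we find, for the distance on $\T$,
\begin{equation}\label{eq:slow}
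\E|Y_{j+1}(k)-Y_{j+1}(k-h)|\le C/j\qquad\text{for }0\le h\le Mm_j .
\end{equation}

{\em Second step. Cancellation.} Fix $J>I>d$. Let $F(y)=\cos2\pi y$ and $Z_j=Y_j-Y_J$, which is a stationary process. Set $b_j=\E[F'(Z_{j+1})v_j]$, so that $|b_j|\le C/(j+1)$. Take $I\le j<J$. The increment of $Z_{j+1}$ is $y_j-y_{J-1}$, and $\E F(Z_{j+1}(k))$ does not depend on $k$. Taylor's formula and \eqref{eq:y} therefore give
\[
\E[F'(Z_{j+1})\,q_j]=-b_j+O\big(j^{-2}+2^{j-J}J^{-1}\big).
\]
Next, $Z_{j-d}-Z_{j+1}=\sum_{i=j-d}^j(q_i+R_i)$. Together with \eqref{eq:slow} for $Y_{j+1}$ and $Y_J$, this shows that $\E|Z_{j+1}(k)-Z_{j-d}(k-h)|\le C/j$ for $h\le Mm_j$. By the definition of $R_j$,
\[
\E[F'(Z_{j+1})\,R_j]=b_{j-d-1}+O(j^{-2}).
\]
Since $Z_j=Z_{j+1}+q_j+R_j$, another Taylor expansion yields
\[
\E F(Z_j)-\E F(Z_{j+1})=b_{j-d-1}-b_j+O\big(j^{-2}+2^{j-J}J^{-1}\big).
\]
We sum over $I\le j<J$. The $b_j$ telescope and $F(Z_J)=1$, so
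\[
\E\big[1-\cos2\pi(Y_I-Y_J)\big]\le C/I .
\]
Hence $(Y_j(k))_j$ is a Cauchy sequence in probability. By \eqref{eq:slow}, its limit does not depend on $k$.
\end{proof}

Each $\omega T_k-Y_j(k)$ is a fixed function of $(X_k,X_{k-1},\dots)$. Consequently, there is a Borel function $\Psi$ such that, almost surely,
\begin{equation}\label{eq:Psi}
\Psi_k:=\Psi(X_k,X_{k-1},\dots)=\omega T_k-Y_\infty,\qquad \Psi_{k+1}=\Psi_k+\omega X_{k+1}.
\end{equation}

\subsection{Proof of Theorem \ref{th:per}}

\begin{proof}
{\em First step. The rate.} A state $s\in\Cc_\infty$ determines the past intervals $(s_2-s_1,s_3-s_2,\dots)$, and thus numbers $u_i(s)$. For $0\le j\le\infty$, set
\[
g_j(s,x)=1+\sum_{1\le i\le j}u_i(s)\xi_i(x),\qquad p^{[j]}(s)=\frac{a\,g_j(s,s_1)}{\int g_j(s,s_1+x)\,\nu(dx)} .
\]
Then $p^{[0]}=a$, and $p_\infty:=p^{[\infty]}$ is the hazard rate of the law \eqref{eq:g}. Since $\frac12\le g_j\le\frac32$, we have $|p^{[j]}-p^{[j-1]}|\le8ar_j$. By \eqref{eq:range}, $p^{[j]}$ depends on the first $N_j=2(L+M)m_j+1$ coordinates. We define
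\[
\varphi_1=a(1-8r),\qquad \varphi_{N_j}=p^{[j]}-p^{[j-1]}+8ar_j\in[0,16ar_j]\quad(j\geq1),
\]
and $\varphi_i=0$ for the other indices. The sum of these functions is $p_\infty$, and \eqref{as} holds. If $N_j>N$, then $r_j\le\frac\kappa\eta\sqrt{2(L+M)/N}$. As the $r_j$ decrease geometrically,
\[
\eps_N\le16a\sum_{N_j>N}r_j\le C_*a_-/\sqrt N,
\]
where $C_*$ depends only on the numerical constants $\kappa,\eta,L,M$. To have all $\varphi_i>0$, as in \cite{DPQSZ}, one can increase $m_0$ and move a small multiple of $2^{-i}$ from $\varphi_1$ to each $\varphi_i$.

{\em Second step. The solutions.} Let $S^k=(0,X_k,X_k+X_{k-1},\dots)$, so that $S^1=\tau(S^0+X_1)$. We define
\[
\int\psi\,dn^*=\frac1{\E X_1}\,\E\int_0^{X_1}\psi(S^0+y)\,dy,\qquad \Theta(s)=\Psi(s_2-s_1,s_3-s_2,\dots)+\omega s_1 .
\]
The marginals of $n^*$ have densities, because those of $(X_k)$ do. Let $l\in\Z$, $\psi\in C_b^1(\Cc_K)$ and $e(y)=e^{2\pi\mathrm il(\Psi_0+\omega y)}$. We have
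\[
\int_0^{X_1}e(y)\Big(\sum_i\partial_{s_i}\psi+2\pi\mathrm il\omega\psi\Big)(S^0+y)\,dy=e(X_1)\psi(S^0+X_1)-e(0)\psi(S^0).
\]
Since $p_\infty(S^0+y)$ is the conditional hazard rate of $X_1$, we also have
\[
\E\int_0^{X_1}e(y)\big[p_\infty(\psi\circ\tau-\psi)\big](S^0+y)\,dy=\E\big[e(X_1)\big(\psi(S^1)-\psi(S^0+X_1)\big)\big].
\]
By \eqref{eq:Psi}, $e(X_1)=e^{2\pi\mathrm il\Psi_1}$. Adding the two identities in expectation and using stationarity, we obtain
\begin{equation}\label{eq:eig}
\int e^{2\pi\mathrm il\Theta}\big(\mathcal L\psi+2\pi\mathrm il\omega\psi\big)\,dn^*=0 .
\end{equation}
Thus $e^{2\pi\mathrm il(\Theta-\omega t)}n^*$ satisfies \eqref{eq:weak}. Taking $l=0,\pm1$ shows that $n^*$ is a steady state and that the nonnegative measures \eqref{eq:per} satisfy \eqref{eq:weak}.

{\em Third step. The law of $\Theta$.} Let $l\ne0$. If $\omega\ne0$, then \eqref{eq:eig} with $\psi=1$ gives $\int e^{2\pi\mathrm il\Theta}dn^*=0$. If $\omega=0$, this integral equals $\E[e^{-2\pi\mathrm ilY_\infty}\E_0X_1]/\E X_1$. A common rotation of the $\zeta(k)$ preserves the law and rotates $Y_\infty$. It does not change $\E_0X_1$, which is a function of the $u_j(0)$. So the integral vanishes again. Hence $\Theta$ is uniform, and the measures \eqref{eq:per} have mass one.
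\end{proof}

\section{Conclusion and discussions}

For the uniform-in-time approximation, Theorem \ref{th:main} determines both the admissible sequences $(\eps_N)$ and the best constant. For property (C) taken alone, Proposition \ref{prop:C} and Theorem \ref{th:per} place the transition at the order $N^{-1/2}$. We have not determined the critical value of $\limsup\sqrt N\eps_N/a_-$. It lies between $2\sqrt2$ and $C_*$, which we made no attempt to optimize.

The rate of Section \ref{sec:per} is admissible in the sense of \cite{DPQSZ}, but it is only Borel measurable in each variable. It would be interesting to know whether rates of Hawkes type, such as $a+\sum_ic_i\cos(2\pi\omega s_i)$, can also sustain oscillations.

\end{document}
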